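\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\PP}{\mathcal P}
\newcommand{\HH}{\mathcal H^{N-1}}
\newcommand{\dd}{\mathbf d}
\newcommand{\mm}{\mathbf m}
\newcommand{\e}{\varepsilon}
\newcommand{\Fh}{\F_{\rm hom}}
\newcommand{\Tf}{Tf_{\rm hom}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Homogenization with singular targets]{Homogenization of variational problems in Sobolev and $BV$ spaces with singular targets}
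\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We homogenize integral functionals with a stationary ergodic integrand, for maps with values in a closed set that is asymptotically conical at each point. Such sets include $C^1$ manifolds with boundary or corners, polyhedra and determinantal varieties. The effective density is given by a cell formula on the tangent cone. For superlinear and for linear growth we identify the $\Gamma$-limit on the whole of $L^1$. This extends the Sobolev and $BV$ theorems of Babadjian and Millot, which concern periodic integrands and smooth manifolds. Counterexamples show that our assumptions on the target and on the behaviour of the integrand at infinity cannot be omitted. In particular, for sphere valued maps, a periodic Lipschitz integrand with linear growth need not have a $\Gamma$-limit.
\end{abstract}

\maketitle

\section{Introduction}

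A medium which is heterogeneous at a small scale $\e$ is expected to respond, at large scales, like a homogeneous one. In variational terms, one looks for the $\Gamma$-limit as $\e\to0$ of
\begin{equation}\label{energy}
\int_\Omega f\Big(\frac x\e,\nabla u\Big)\,dx,\qquad u:\Omega\to\R^d,
\end{equation}
where $\Omega\subset\R^N$ is bounded and open. Periodic integrands with superlinear growth were treated by Braides \cite{Br} and M\"uller \cite{M1}. The subadditive approach to random integrands is due to Dal Maso and Modica \cite{DMM}; see \cite{CDSZ} for linear growth.

Order parameters are often confined to a set $\M\subset\R^d$. When $\M$ is a manifold, the relaxation of \eqref{energy} was computed by Dacorogna, Fonseca, Mal\'y and Trivisa \cite{DFMT}. Babadjian and Millot \cite{BM1} solved the periodic homogenization problem for smooth manifolds without boundary and $p$-growth, $p>1$. For $p=1$, with $\M$ compact and $f$ Lipschitz, they obtained the $\Gamma$-limit at Sobolev maps. In \cite{BM2} they found it on $BV$, assuming also that $f$ approaches its recession function at an algebraic rate. Later work covers Orlicz growth and thin domains \cite{DFTZ,LTZ}, again for smooth manifolds and periodic integrands. Random media have been studied for quadratic energies and smooth surfaces \cite{ABMN,DDI}. Singular targets occur in \cite{BKS}, in a different problem where the target oscillates and the integrand is fixed.

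Our purpose is to find out how far the theory of \cite{BM1,BM2} extends. We allow the target to be singular and unbounded, and the integrand to be random. By a \emph{cone} we mean a nonempty closed set $C\subset\R^d$ with $tC=C$ for all $t>0$.

\begin{definition}
A closed set $\M\subset\R^d$ is \emph{conical} if for every $s\in\M$ there is a cone $T_s$ with the following property. For each $\delta\in(0,1/2]$ there are $r>0$ and $\Phi:\R^d\to\R^d$ such that
\[
\Phi(0)=s,\qquad \Lip(\Phi-\id)\le\delta,\qquad \Phi(T_s)\cap B(s,r)=\M\cap B(s,r).
\]
We call $\Phi$ a \emph{$\delta$-chart of radius $r$} at $s$.
\end{definition}

The sets $(\M-s)/\rho$ converge locally to $T_s$ as $\rho\to0$, so $T_s$ is the tangent cone. We shall also use the linear space
\[
L_s:=\{v\in\R^d:\ v+T_s=T_s\}.
\]
A closed set is conical if, near each of its points, an ambient $C^1$ diffeomorphism maps it onto a cone and sends that point to the vertex. Examples are $C^1$ submanifolds, for which $L_s=T_s$ is the tangent space, and $C^1$ submanifolds with boundary or corners. Further examples are locally finite polyhedra, the matrices of rank at most $k$, and cones over compact submanifolds of the sphere, such as the set of uniaxial $Q$-tensors.

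The growth is measured by a convex function $\Psi:[0,\infty)\to[0,\infty)$ with $\Psi(0)=0$ and $0<\Psi(2t)\le c\Psi(t)$ for $t>0$. The model case is $\Psi(t)=t^p$, $1\le p<\infty$. We call $\Psi$ \emph{superlinear} if $t^{-q}\Psi(t)$ is nondecreasing for some $q>1$. We denote by $W^{1,\Psi}(\Omega;\M)$ the set of $u\in W^{1,1}(\Omega;\R^d)$ with $u\in\M$ a.e. and $\Psi(|\nabla u|)\in L^1(\Omega)$. For a cone $C$, we let $\D(A;C)$ be the set of bounded maps in $W^{1,\Psi}(A;C)$ with compact support in $A$.

Let $(\tau_z)_{z\in\Z^N}$ be an ergodic measure preserving action on a probability space $X$. The integrand $f(\omega,y,\xi)$, defined on $X\times\R^N\times\R^{d\times N}$, is measurable in $(\omega,y)$, continuous in $\xi$, and satisfies
\begin{itemize}
\item[$(H_1)$] $f(\omega,y+z,\xi)=f(\tau_z\omega,y,\xi)$ for all $z\in\Z^N$;
\item[$(H_2)$] $\alpha\Psi(|\xi|)\le f(\omega,y,\xi)\le\beta(1+\Psi(|\xi|))$, where $0<\alpha\le\beta$.
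\end{itemize}
The periodic case is the one where $X$ is a point. When $\Psi$ is not superlinear we need some continuity at infinity:
\begin{itemize}
\item[$(H_3)$] for every $\sigma>0$ there are $\eta,t_0>0$ such that $|f(\omega,y,\xi)-f(\omega,y,\xi')|\le\sigma\Psi(|\xi|)$ whenever $|\xi|\ge t_0$ and $|\xi'-\xi|\le\eta|\xi|$.
\end{itemize}
We usually omit $\omega$. For $u\in L^1(\Omega;\R^d)$, let $\F_\e(u)$ be the integral \eqref{energy} if $u\in W^{1,\Psi}(\Omega;\M)$, and $+\infty$ otherwise.

\begin{theorem}\label{thmS}
Let $\M$ be conical and let $f$ satisfy $(H_1)$ and $(H_2)$. Assume that $\Psi$ is superlinear or that $(H_3)$ holds. Then the following holds almost surely. For all $s\in\M$ and $\xi\in[L_s]^N$ the limit
\begin{equation}\label{cell}
\Tf(s,\xi):=\lim_{t\to\infty}\frac1{t^N}\inf\Big\{\int_{(0,t)^N}f(y,\xi+\nabla\varphi)\,dy:\ \varphi\in\D((0,t)^N;T_s)\Big\}
\end{equation}
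exists and is deterministic. At every $u\in W^{1,\Psi}(\Omega;\M)$, the family $\{\F_\e\}$ $\Gamma$-converges in $L^1$ to
\[
\Fh(u):=\int_\Omega\Tf(u,\nabla u)\,dx,
\]
and there are recovery maps with $\|u_\e-u\|_{L^\infty}\to0$. If $\Psi$ is superlinear, the $\Gamma$-limit is $+\infty$ at all other $u$.
\end{theorem}

The integral makes sense because $\nabla u\in[L_u]^N$ a.e. (Lemma \ref{split}). The correctors, however, range over the whole cone, and this can lower the energy at singular points (Example \ref{corner}).

Since recovery maps converge uniformly, the $L^1$ topology can be replaced by that of $L^p$ or $L^\Psi$. If $T_s$ is a linear space, mollification shows that Lipschitz test functions suffice in \eqref{cell}. Thus Theorem \ref{thmS} contains Theorems 1.1 and 1.2 of \cite{BM1}, where the manifold is understood to be closed. It also contains \cite[Theorem 1.2]{DFTZ}, after modifying the Young function near $0$ and adding a constant to $f$.

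For linear growth, the energy of jumps involves one more assumption:
\begin{itemize}
\item[$(H_4)$] $f(\omega,y,t\xi)/t$ has a limit $f^\infty(\omega,y,\xi)$ as $t\to\infty$, uniformly in $\omega$, $y$ and $|\xi|=1$.
\end{itemize}
Set $\Tf^\infty(s,\xi):=\limsup_{t\to\infty}\Tf(s,t\xi)/t$. Let $u^x_{a,b,\nu}(y)$ equal $a$ if $(y-x)\cdot\nu>0$ and $b$ otherwise. Let $Q_\nu$ be a unit cube centered at $0$ with two faces normal to $\nu$.

\begin{theorem}\label{thmBV}
Let $\M$ be conical and connected, and let $f$ satisfy $(H_1)$ to $(H_4)$ with $\Psi(t)=t$. Almost surely, $\{\F_\e\}$ $\Gamma$-converges in $L^1$ to the functional equal to
\[
\Fh(u):=\int_\Omega\Tf(u,\nabla u)\,dx+\int_\Omega\Tf^\infty\Big(\tilde u,\frac{dD^cu}{d|D^cu|}\Big)d|D^cu|+\int_{J_u}\vartheta_{\rm hom}(u^+,u^-,\nu_u)\,d\HH
\]
on $BV(\Omega;\M)$ and to $+\infty$ elsewhere. Here $\vartheta_{\rm hom}(a,b,\nu)$ is the deterministic limit
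\[
\lim_{t\to\infty}\frac1{t^{N-1}}\inf\Big\{\int_{tQ_\nu}f^\infty(y,\nabla v)\,dy:\ v\in W^{1,1}(tQ_\nu;\M),\ v=u^0_{a,b,\nu}\text{ on }\partial(tQ_\nu)\Big\}.
\]
Without $(H_4)$, the $\Gamma$-convergence still holds at every $u\in BV(\Omega;\M)$ with $\HH(J_u)=0$.
\end{theorem}

This contains \cite[Theorem 1.2]{BM2}. It is natural to hope that $(H_3)$ and $(H_4)$ are superfluous, and that the mere existence of tangent cones is enough. All three hopes fail, already in the periodic case.

\begin{theorem}\label{thmC}
\begin{itemize}
\item[(i)] Let $p>1$, and let $\M$ be closed, connected, and locally the graph of an everywhere differentiable map. The conclusion of Theorem \ref{thmS}, with $T_s=L_s$ the tangent space, holds for all periodic $f$ with $p$-growth if and only if $\M$ is of class $C^1$. Moreover, there are a differentiable Lipschitz graph in $\R^2$ and a smooth, periodic, uniformly convex $f$ with quadratic growth for which $\{\F_\e\}$ has no $\Gamma$-limit.
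\item[(ii)] For $\M=\Sp^1\times\Sp^1$ and $\Psi(t)=t$, there is a continuous $f=f(\xi)$ satisfying $(H_2)$ for which the conclusion of Theorem \ref{thmS} fails at a smooth map.
\item[(iii)] For $\M=\Sp^2$, $N=2$ and $\Psi(t)=t$, there is a continuous periodic $f$, satisfying $(H_2)$ and uniformly Lipschitz in $\xi$, for which $\{\F_\e\}$ has no $\Gamma$-limit in $L^1$.
\end{itemize}
\end{theorem}

By (iii), Theorem 1.2 of \cite{BM1} cannot be extended to $BV$ under its own hypotheses. We do not claim that conicality is necessary among all closed sets, or that $(H_3)$ and $(H_4)$ are necessary for each individual integrand.

The proofs do not use a smooth projection onto $\M$. In a chart we write a map as $\ell+e$, where $\ell$ is affine with values in $L_s$. Then $e$ takes values in $T_s$, and multiplying it by a cut-off function preserves the constraint. We combine this observation with De Giorgi's averaging over layers, the blow-up and truncation technique of Fonseca and M\"uller \cite{FM}, and the comparison of local Dirichlet problems introduced by Bouchitt\'e, Fonseca and Mascarenhas \cite{BFM}.

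Section 2 deals with conical sets and Section 3 with $\Tf$. Local energy estimates are proved in Section 4. They yield the upper bound in Section 5 and the lower bound in Section 6. Theorem \ref{thmC} is proved in Section 7.

\subsection*{Notations}
Balls $B(s,r)$ are open, $Q:=(-1/2,1/2)^N$, and $|A|$ is the Lebesgue measure of $A$. A \emph{box} is an open rectangular parallelepiped of any orientation. We write $\F_\e(u,A)$ and $\Fh(u,A)$ for the energies on $A$. For $BV$ maps we follow \cite{AFP}, and we set $\Xi_u:=dD^cu/d|D^cu|$. Boundary values are inner traces. The constant $c$ may change from line to line.

We use two facts about Radon measures. Derivatives can be computed along the sets $x+\rho K$, where $K$ is any box centered at $0$, with an exceptional set independent of $K$ \cite[Proposition 2.2]{ADM2}. Next, suppose that each point of a set is the center of arbitrarily small closed boxes from a family with bounded side ratios. Then a countable disjoint subfamily covers almost all of the set (Morse's covering theorem, see \cite[Chapter 1]{FL}).

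\section{Properties of conical sets}

Until the end of Section 6, $\M$ is conical. If $\Lip(\Phi-\id)\le\delta\le1/2$, then $\Phi$ is a bi-Lipschitz bijection of $\R^d$ and $\Lip(\Phi^{-1}-\id)\le2\delta$. Hence, for every Sobolev map $w$,
\begin{equation}\label{chain}
|\nabla(\Phi\circ w)-\nabla w|\le\delta|\nabla w|,\qquad|\nabla(\Phi^{-1}\circ w)-\nabla w|\le2\delta|\nabla w|\quad\text{a.e.}
\end{equation}

The first lemma rests on the familiar principle that a cone with two vertices splits off a line.

\begin{lemma}\label{split}
If $u\in BV(\Omega;\M)$, then $\nabla u\in[L_u]^N$ a.e. and $\Xi_u\in[L_{\tilde u}]^N$ $|D^cu|$-a.e.
\end{lemma}

\begin{proof}
Let $\M_{m,n}$ be the closed set of all $s\in\M$ such that
\[
\dist\big((s+z)/2,\M\big)\le|z-s|/m\qquad\text{for all }z\in\M\cap B(s,1/n).
\]
Using charts we see that $\bigcup_n\M_{m,n}=\M$ for every $m$.

Let $V_x$ be the range of $\nabla u(x)$, respectively of $\Xi_u(x)$. By the chain rule of Ambrosio and Dal Maso \cite{ADM1}, the restriction of a given Lipschitz function to $\tilde u(x)+V_x$ is differentiable at $\tilde u(x)$ for almost every $x$, with respect to the corresponding measure. Fix $x$ where this holds for all the functions $\dist(\cdot,\M_{m,n})$. Let $s=\tilde u(x)$, $v\in V_x$ and $z\in T_s$.

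Given $m$, choose $n$ with $s\in\M_{m,n}$. The distance function is minimal at $s$, so its differential along $V_x$ vanishes. Hence there are points $s+\rho v+o(\rho)$ in $\M_{m,n}$ as $\rho\to0$. There are also points $s+\rho z+o(\rho)$ in $\M$. Considering their midpoints, we find $\dist((v+z)/2,T_s)\le|z-v|/m$. As $m$ is arbitrary, $v+T_s\subset T_s$. The same holds for $-v$, so $v\in L_s$.
\end{proof}

The definition asks for no uniformity in $s$. Baire's theorem provides enough of it to extend Lipschitz maps.

\begin{lemma}\label{retract}
Every $T_s$ is a Lipschitz retract of $\R^d$. If $\M$ is connected, its geodesic distance $\dd$ is finite, and on each compact subset of $\M$ it is bounded by a multiple of the Euclidean distance.
\end{lemma}

\begin{proof}
Say that a closed set $E$ is \emph{$(\rho,\Lambda)$-connected at} $z\in E$ if, for $0\le k<d$, every $h:\Sp^k\to E\cap B(z,\rho)$ with $\Lip h\le\rho$ extends to a map from the unit ball into $E$ with Lipschitz constant at most $\Lambda\Lip h$. Call $z$ \emph{regular} if this holds for some $\rho,\Lambda$. The extension stays in $B(z,(1+2\Lambda)\rho)$, so regularity is invariant under local bi-Lipschitz maps. Regular points form a relatively open set, and $\rho,\Lambda$ can be chosen uniformly on its compact subsets.

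Suppose that the closed set $Z$ of nonregular points of $\M$ is nonempty. We claim that each $s\in Z$ satisfies the following for all large $n$.
\begin{itemize}
\item[(a)] $\M$ is $(|z-s|/n,n)$-connected at every $z\in\M$ with $0<|z-s|<1/n$ and $\dist(z,Z)\ge|z-s|/2$.
\item[(b)] Every Lipschitz $h:\Sp^k\to\M\cap B(s,1/n)$ has an $\M$-valued extension with Lipschitz constant at most $n(\Lip h+\sup|h-s|)$.
\end{itemize}
Take a $1/2$-chart $\Phi$ at $s$. For (b), use the extension $tx\mapsto\Phi(t\,\Phi^{-1}(h(x)))$. For (a), note that the nonregular points of $T_s$ form a cone $Z'$, and $\Phi(Z')=Z$ near $s$. If $z$ is as in (a), then $z'=\Phi^{-1}(z)$ satisfies $\dist(z',Z')\ge|z'|/6$. By compactness on the unit sphere and scaling, $T_s$ is $(\rho|z'|,\Lambda)$-connected at all such $z'$, with fixed $\rho,\Lambda$. Applying $\Phi$ gives (a).

By Baire's theorem there are $n$ and $s_0\in Z$ such that the points satisfying (a) and (b) with this $n$ are dense in a neighborhood of $s_0$ in $Z$. Let $\rho$ be small, and let $h:\Sp^k\to\M\cap B(s_0,\rho)$ have Lipschitz constant $\lambda\in(0,\rho]$. Pick $z\in h(\Sp^k)$, and then $s$ in the dense set with $|z-s|\le\max\{2\dist(z,Z),\lambda\}$. If $|z-s|\le3n\lambda$, then (b) gives an extension with constant $n(3n+3)\lambda$. Otherwise $\dist(z,Z)\ge|z-s|/2$ and $2\lambda<|z-s|/n$, so (a) gives an extension with constant $n\lambda$. Thus $s_0$ is regular, a contradiction.

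Every point of $\M$ is therefore regular. The case $k=0$ gives the assertion on $\dd$. Moreover $0$ is regular for $T_s$. By scaling, every Lipschitz map $\Sp^k\to T_s$, $k<d$, extends to the ball with a fixed multiple of its Lipschitz constant. For a target with this property, every Lipschitz map on a closed subset of $\R^d$ has a Lipschitz extension to $\R^d$ \cite[Theorem 1.5]{LS}. Apply this to the identity of $T_s$.
\end{proof}

The next lemma transfers competitors between a set and a cone. It will be applied after rescaling.

\begin{lemma}\label{transfer}
Let $A_0\Subset A$ be boxes, $M\ge1$ and $\sigma>0$. The following holds for all $\delta$ below a threshold which depends only on $M$, $\sigma$, $\Psi$, and on $(A_0,A)$ up to rigid motions.

Let $C$ be a cone, $E\subset\R^d$ a closed set, and $\Phi:\R^d\to\R^d$ a map with
\[
|\Phi(0)|\le\delta,\qquad\Lip(\Phi-\id)\le\delta,\qquad\Phi(C)\cap B(0,1/\delta)=E\cap B(0,1/\delta).
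\]
Let $\ell$ be affine with gradient $\xi$, such that $\ell(x)+C=C$ and $|\ell(x)|,|\xi|\le M$ for $x\in A$. Let $h,h'$ be Carath\'eodory integrands with $0\le h(x,\zeta),h'(x,\zeta)\le M(1+\Psi(|\zeta|))$ and
\begin{equation}\label{hh}
h(x,\zeta)\le h'(x,\zeta')\quad\text{whenever }|\zeta-\zeta'|\le2\delta|\zeta'|.
\end{equation}

{\rm(a)} Let $v\in W^{1,\Psi}(A;E)$ satisfy $\int_A(|v|+\Psi(|\nabla v|))\le M$ and $\int_{A\setminus A_0}|v-\ell|\le\delta$. Then there is $\varphi\in\D(A;C)$ with
\[
\int_Ah(x,\xi+\nabla\varphi)\,dx\le\int_Ah'(x,\nabla v)\,dx+\sigma.
\]

{\rm(b)} Let $u\in W^{1,\Psi}(A;E)$ satisfy $\int_A(|u-\ell|+\Psi(|\nabla u-\xi|))\le\delta$, and let $\varphi\in\D(A_0;C)$ satisfy $\int\Psi(|\nabla\varphi|)\le M$. Then there is $v\in W^{1,\Psi}(A;E)$, equal to $u$ near $\partial A$, with $|v-u|\le1/\delta$ and
\[
\int_Ah(x,\nabla v)\,dx\le\int_{A_0}h'(x,\xi+\nabla\varphi)\,dx+c_M|A\setminus A_0|+\sigma.
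\]
Here $c_M$ depends only on $M$ and $\Psi$.
\end{lemma}

\begin{proof}
Let $\chi(t)=\min\{1,(2-t)^+\}$, let $J$ be an integer, and set $H_j=2^jJ$ for $1\le j\le J$. Constants $c$ do not depend on $J$ or $\delta$, and constants $c_J$ do not depend on $\delta$. We prove both estimates with $c/J+c_J\delta$ in place of $\sigma$, for $\delta$ small in terms of $J$. It then suffices to choose first $J$ and then $\delta$. Note that $|\Phi^{-1}(z)-z|\le2\delta(1+|z|)$.

(a) Set $e=\Phi^{-1}(v)-\ell$. Then $\int_A(|e|+\Psi(|\nabla e|))\le c$ and $\int_{A\setminus A_0}|e|\le c\delta$. Choose $\theta_1,\dots,\theta_J\in C_c^\infty(A;[0,1])$, equal to $1$ on $A_0$, such that $|A\cap\{\theta_j<1\}|\le1/J$ and the sets $\{0<\theta_j<1\}$ are disjoint. Define
\[
\varphi_j=\theta_j\,\chi(|e|/H_j)\,e.
\]
Where $|e|\le2H_J$ we have $|v|<1/\delta$, hence $\ell+e\in C$ and $e\in C$. Therefore $\varphi_j\in\D(A;C)$.

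On $G_j=\{\theta_j=1,\ |e|\le H_j\}$ we have $h(x,\xi+\nabla\varphi_j)\le h'(x,\nabla v)$ a.e., by \eqref{chain} and \eqref{hh}. The set $A\setminus G_j$ has measure at most $c/J$, and there
\[
|\nabla\varphi_j|\le3|\nabla e|\mathbf 1_{S_j}+|\nabla\theta_j|\min\{|e|,2H_J\},\qquad S_j=\{0<\theta_j<1\}\cup\{H_j<|e|<2H_j\}.
\]
The last term is bounded by $c_J$ and has integral at most $c_J\delta$, so the same is true of its image under $\Psi$. Each point lies in at most two of the $S_j$. Hence $\int_{S_j}\Psi(|\nabla e|)\le c/J$ for some $j$, and we take $\varphi=\varphi_j$.

(b) Set $e=\Phi^{-1}(u)-\ell$, so that $\int_A(|e|+\Psi(|\nabla e|))\le c\delta$. Poincar\'e's inequality gives $\int|\varphi|\le c$. Fix $\theta\in C_c^\infty(A;[0,1])$ equal to $1$ on $A_0$, and define
\[
b=|\varphi|+2H_J|e|,\qquad w_j=\ell+\big(1-\theta\chi(|e|)\big)e+\chi(b/H_j)\varphi,\qquad v_j=\Phi(w_j).
\]
We have $v_j=u$ near $\partial A$ and where $|e|\ge2$. Where $|e|<2$ we have $e\in C$. If the third term of $w_j$ is nonzero, then $x\in A_0$ and $|e|<1$, so the second term vanishes. Thus $w_j\in C$ and $|w_j|\le c_J$ on $\{|e|<2\}$. It follows that $v_j\in E$ a.e. and $|v_j-u|\le c_J\le1/\delta$.

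On $G_j=A_0\cap\{b\le H_j\}$ we have $w_j=\ell+\varphi$, and so $h(x,\nabla v_j)\le h'(x,\xi+\nabla\varphi)$ a.e. Moreover $|A_0\setminus G_j|\le c/J+c_J\delta$. Outside $G_j$,
\[
|\nabla w_j|\le M+3|\nabla\varphi|\mathbf 1_{\{H_j<b<2H_j\}}+c_J\big(|\nabla e|+\min\{|e|,2\}\big).
\]
Choose $j$ with $\int_{\{H_j<b<2H_j\}}\Psi(|\nabla\varphi|)\le M/J$, and take $v=v_j$.
\end{proof}

\section{Properties of the homogenized energy density}

We work under the assumptions of Theorem \ref{thmS}. For $|\eta|\le1/2$, let $f^\eta(y,\zeta)$ be the maximum (if $\eta\ge0$) or the minimum (if $\eta\le0$) of $f(y,\cdot)$ on the closed ball with center $\zeta$ and radius $|\eta||\zeta|$. These integrands satisfy $(H_1)$ and $(H_2)$ with uniform constants. For $\eta<\eta'$,
\begin{equation}\label{order}
f^\eta(y,\zeta)\le f^{\eta'}(y,\zeta')\quad\text{whenever }|\zeta-\zeta'|\le\tfrac12(\eta'-\eta)|\zeta'|.
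\end{equation}
Indeed, the two balls are nested if $\eta\eta'\ge0$, and they intersect otherwise. So the pair $(f^\eta,f^{\eta'})$ satisfies \eqref{hh} for $4\delta\le\eta'-\eta$.

Let $\PP=\{(s,\xi):s\in\M,\ \xi\in[L_s]^N\}$, and for $(s,\xi)\in\PP$ put
\[
I^\eta_\e(s,\xi,A)=\inf\Big\{\int_Af^\eta\Big(\frac x\e,\xi+\nabla\varphi\Big)dx:\ \varphi\in\D(A;T_s)\Big\}.
\]
Since $T_s$ is a cone, $I^\eta_\e(s,\xi,A)=\e^NI^\eta_1(s,\xi,A/\e)$. The set function $I_1^\eta(s,\xi,\cdot)$ is stationary, subadditive, and bounded by a multiple of the volume. It is measurable in $\omega$ because $\D(A;T_s)$ is separable in $W^{1,\Psi}$. By the subadditive ergodic theorem \cite{AK,DMM}, there is a constant $g^\eta(s,\xi)$ such that, almost surely,
\begin{equation}\label{AK}
\lim_{\e\to0}I_\e^\eta(s,\xi,A)=g^\eta(s,\xi)|A|
\end{equation}
for all coordinate cubes $A$. This extends to bounded open sets with $|\partial A|=0$: fill $A$, and its complement in a large cube, with small cubes. We write $g=g^0$. At this stage the exceptional set depends on $(s,\xi,\eta)$.

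\begin{proposition}\label{bulk}
\begin{itemize}
\item[(i)] $g^\eta\to g$ on $\PP$ as $\eta\to0$. Under $(H_3)$, $(g^\eta-g^{-\eta})/(1+\Psi(|\xi|))\to0$ uniformly on $\PP$.
\item[(ii)] Almost surely, for all $(s,\xi)\in\PP$, all boxes $A$ and all $\eta<\eta'$,
\[
\limsup_{\e\to0}I^\eta_\e(s,\xi,A)\le g^{\eta'}(s,\xi)|A|,\qquad g^\eta(s,\xi)|A|\le\liminf_{\e\to0}I^{\eta'}_\e(s,\xi,A).
\]
In particular the limit \eqref{cell} exists and $\Tf=g$.
\item[(iii)] $g$ is the restriction to $\PP$ of a Borel function, $\alpha\Psi(|\xi|)\le g(s,\xi)\le\beta(1+\Psi(|\xi|))$, and $g(s,\cdot)$ is rank one convex on $[L_s]^N$.
\end{itemize}
\end{proposition}

\begin{proof}
{\bf Step 1.} For $\eta>0$ let $\varpi_{t,\eta}(y)=\sup_{|\zeta|\le t}(f^\eta-f^{-\eta})(y,\zeta)$. By dominated convergence, $\mathbb E\int_Q\varpi_{t,\eta}\to0$ as $\eta\to0$, for each $t$.

Assume $(H_3)$. Given $\sigma$, we have $f^\eta\le f^{-\eta}+2\sigma\Psi(|\zeta|)+\varpi_{t_0,\eta}$ for small $\eta$. Testing with almost minimizers and taking expectations, we get
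\[
g^\eta-g^{-\eta}\le c\sigma(1+\Psi(|\xi|))+\mathbb E\int_Q\varpi_{t_0,\eta}.
\]
This proves (i) under $(H_3)$.

If $\Psi$ is superlinear we use Lipschitz truncation, as in \cite{AF,FMP}. Constants may now depend on $(s,\xi)$. Let $\varphi$ be an almost minimizer for $I_\e^{-\eta}(s,\xi,Q)$, extended by zero, so that $\int\Psi(|\nabla\varphi|)\le c$. Let $U_\lambda$ be the set where the maximal function of $|\nabla\varphi|$ exceeds $\lambda$. The weak type inequality and superlinearity give
\[
\sum_{j\ge0}\Psi(2^j)|U_{2^j}|\le c\sum_{j\ge0}\frac{\Psi(2^j)}{2^j}\int_{\{|\nabla\varphi|>2^{j-1}\}}|\nabla\varphi|\le c\int\Psi(|\nabla\varphi|)\le c.
\]
Given $J$, we can thus choose $\lambda\in[2^J,2^{2J}]$ with $\Psi(\lambda)|U_\lambda|\le c/J$. Outside $U_\lambda$, $\varphi$ is $c\lambda$-Lipschitz and $|\nabla\varphi|\le\lambda$ a.e. Since $\int|\nabla\varphi|\le c$, we have $U_\lambda\Subset Q_J:=(1+c2^{-J/N})Q$. Extend $\varphi$ from the complement of $U_\lambda$ and compose with the retraction of Lemma \ref{retract}. The result is a $c\lambda$-Lipschitz element of $\D(Q_J;T_s)$. With $t=|\xi|+2^{2J}$, it shows that
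\[
I^\eta_\e(s,\xi,Q_J)\le I_\e^{-\eta}(s,\xi,Q)+\int_Q\varpi_{t,\eta}(x/\e)\,dx+\frac cJ+c|Q_J\setminus Q|.
\]
Take expectations and let $\e\to0$, $\eta\to0$ and $J\to\infty$ in this order. Since $g^{-\eta}\le g\le g^\eta$, (i) follows.

{\bf Step 2.} Let $\PP_{m,n}$ be the set of $(s,\xi)\in\PP$ such that there is a $1/m$-chart of radius $1/n$ at $s$. For each $m\geq 2$ these sets increase to $\PP$. Fix $(s,\xi)$, boxes $A_0\Subset A$, $\eta<\eta'$ and $\sigma>0$. We claim the following for all large $m$. If $(s,\xi)\in\PP_{m,n}$, and $(s',\xi')\in\PP_{m,n}$ is close enough to it, then for all $\omega$ and $\e$
\begin{equation}\label{compare}
I_\e^\eta(s',\xi',A)\le I_\e^{\eta'}(s,\xi,A_0)+c(1+\Psi(|\xi|))|A\setminus A_0|+\sigma,
\end{equation}
and the same holds with the two pairs exchanged.

Let $\Phi,\Phi'$ be the two charts and $\Theta=\Phi^{-1}\circ\Phi'$. Then $\Lip(\Theta-\id)\le\delta:=4/m$ and $|\Theta(0)|\le2|s-s'|$. If $|s-s'|\le1/(4n)$, then $\Theta(T_{s'})=T_s$ in $B(0,1/(4n))$. Put $\rho=\delta/(4n)$. For $s'$ close to $s$, the map $\Theta(\rho\,\cdot)/\rho$ satisfies the assumptions of Lemma \ref{transfer} with $C=T_{s'}$ and $E=T_s$. Apply part (a) with $\ell(x)=\xi'x$ and $v(x)=\xi x+\varphi(x)$, where $\varphi$ almost minimizes $I^{\eta'}_\e(s,\xi,A_0)$. This gives \eqref{compare}. The argument is symmetric in the two pairs.

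Taking expectations and letting $\e\to0$, we see that \eqref{compare} also holds with $g^\eta(s',\xi')|A|$ and $g^{\eta'}(s,\xi)|A_0|$ in place of the infima.

{\bf Step 3.} Choose a countable set containing a dense subset of each $\PP_{m,n}$. Almost surely, \eqref{AK} holds for all pairs in this set and all rational $\eta$. Let $(s,\xi)$ and $\eta<\eta'$ be arbitrary, and fix a rational $\eta_1\in(\eta,\eta')$. For a suitable $(s',\xi')$ in the countable set, Step 2 gives
\[
\limsup_{\e\to0}I^\eta_\e(s,\xi,A)\le g^{\eta_1}(s',\xi')|A_0|+\varrho\le g^{\eta'}(s,\xi)|A|+2\varrho,
\]
\[
\liminf_{\e\to0}I^{\eta'}_\e(s,\xi,A_0)\ge g^{\eta_1}(s',\xi')|A|-\varrho\ge g^{\eta}(s,\xi)|A_0|-2\varrho,
\]
where $\varrho$ is the error in \eqref{compare}. It can be made arbitrarily small with either $A$ or $A_0$ prescribed. Together with (i), this proves (ii).

{\bf Step 4.} Let $G_{m,n}$ be the lower semicontinuous envelope of the function equal to $g$ on $\PP_{m,n}$ and to $+\infty$ elsewhere. On $\PP$ we have $\inf_nG_{m,n}\le g$. By Step 2, $\liminf_m\inf_nG_{m,n}\ge g^{-\eta}$ for every $\eta>0$. So $g=\liminf_m\inf_nG_{m,n}$ on $\PP$, and the right side is Borel. The bounds follow from Jensen's inequality and the choice $\varphi=0$.

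Finally let $\xi=\theta\xi_1+(1-\theta)\xi_2$, with $\xi_i\in[L_s]^N$ and $\xi_1-\xi_2$ of rank one. There are laminates $\psi\in\D(Q;L_s)$, with uniformly bounded gradients, such that $\xi+\nabla\psi=\xi_i$ on open polyhedral sets $A_i$ whose measures are arbitrarily close to $\theta$ and $1-\theta$. Since $L_s+T_s=T_s$,
\[
I^0_\e(s,\xi,Q)\le I^0_\e(s,\xi_1,A_1)+I^0_\e(s,\xi_2,A_2)+c|Q\setminus(A_1\cup A_2)|.
\]
Rank one convexity now follows from \eqref{AK}.
\end{proof}

The density at a singular point is not determined by its values at nearby smooth points.

\begin{example}\label{corner}
Let $N=1$, and let $\M\subset\R^2$ be the union of the two nonnegative half axes. Set $H(y)=((\sin2\pi y)^+,(\sin2\pi y)^-)$ and $f(y,\xi)=1+|\xi-H'(y)|^2$. At the vertex $H$ is an admissible corrector, so $\Tf(0,0)=1$. At any $s\ne0$ only one component of $H$ can be followed, and $\Tf(s,0)=1+\pi^2$.
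\end{example}

\section{Localization}

From now on $\omega$ is such that Proposition \ref{bulk}(ii) holds.

\subsection{The case of Sobolev maps}

\begin{lemma}\label{locS}
Let $u\in W^{1,\Psi}(\Omega;\M)$ and $\sigma>0$. For a.e. $x_0\in\Omega$, all small enough cubes $R=x_0+\rho Q$ have the following properties.
\begin{itemize}
\item[(a)] If $\e_k\to0$ and $u_k\to u$ in $L^1(R;\R^d)$, then $\liminf_k\F_{\e_k}(u_k,R)\ge\Fh(u,R)-4\sigma|R|$.
\item[(b)] There are $v_\e\in W^{1,\Psi}(R;\M)$, equal to $u$ near $\partial R$, such that $|v_\e-u|\le\sigma$ and $\limsup_{\e\to0}\F_\e(v_\e,R)\le\Fh(u,R)+4\sigma|R|$.
\end{itemize}
\end{lemma}

\begin{proof}
Almost every $x_0$ is a Lebesgue point of $g(u,\nabla u)$ such that $(s,\xi):=(u(x_0),\nabla u(x_0))\in\PP$ and the maps $u_\rho(y)=(u(x_0+\rho y)-s)/\rho$ satisfy
\[
\int_Q\big(|u_\rho-\xi y|+\Psi(|\nabla u_\rho-\xi|)\big)\,dy\to0\qquad\text{as }\rho\to0.
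\]
Choose $\eta>0$ with $g^{2\eta}(s,\xi)-g^{-2\eta}(s,\xi)\le\sigma$. Fix $M$ large in terms of $\xi$ and the constants in $(H_2)$, and a cube $A_0\Subset A=Q$ with $c_M|Q\setminus A_0|\le\sigma$. Take $\delta\le\eta/4$ as in Lemma \ref{transfer}, and a $\delta$-chart $\Phi$ at $s$. For small $\rho$ the lemma applies with $C=T_s$, $E=(\M-s)/\rho$, $\ell(y)=\xi y$ and the map $(\Phi(\rho\,\cdot)-s)/\rho$. The integrands are evaluated at $(x_0+\rho y)/\e$.

For (a), pass to a subsequence realizing the lower limit. We may assume that $\F_{\e_k}(u_k,R)\le(g(s,\xi)+1)|R|$. For large $k$, the rescaled $u_k$ then satisfy the assumptions of Lemma \ref{transfer}(a). With $(h,h')=(f^{-\eta},f)$ we obtain
\[
\liminf_k\F_{\e_k}(u_k,R)\ge\liminf_kI^{-\eta}_{\e_k}(s,\xi,R)-\sigma|R|\ge(g(s,\xi)-2\sigma)|R|.
\]

For (b), apply Lemma \ref{transfer}(b) with $(h,h')=(f,f^\eta)$ to $u_\rho$ and to a rescaled almost minimizer of $I^\eta_\e(s,\xi,x_0+\rho A_0)$. Scaling back, we get $v_\e$ with $|v_\e-u|\le\rho/\delta\le\sigma$ and $\limsup_\e\F_\e(v_\e,R)\le(g(s,\xi)+3\sigma)|R|$. Both claims follow, since $x_0$ is a Lebesgue point.
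\end{proof}

\subsection{The case of $BV$ maps}

In this subsection $\Psi(t)=t$, $(H_3)$ holds, and $\M$ is connected. For $u\in BV(A;\M)$, let $\|Du\|$ be the measure obtained from $|Du|$ by replacing the jump density $|u^+-u^-|$ with $\dd(u^+,u^-)$. Let $\|D^su\|$ be its singular part. We write $u\in BV_\dd(A)$ if $\|Du\|(A)<\infty$.

On an interval, filling in the jumps by shortest paths shows that $\dd(u(x),u(x'))\le\|Du\|([x,x'])$. By slicing \cite[Section 3.11]{AFP}, every cube $P$ of side $l$ therefore satisfies
\begin{equation}\label{poincare}
\int_P\int_P\dd(u(x),u(x'))\,dx\,dx'\le c\,l^{N+1}\|Du\|(P).
\end{equation}

\begin{lemma}\label{resolve}
Let $A$ be bounded and open, $v\in BV_\dd(A)$ and $\sigma>0$. There is $w\in W^{1,1}(A;\M)$ with $\|w-v\|_{L^1}\le\sigma$ and
\[
\F_\e(w,A)\le\int_Af\Big(\frac x\e,\nabla v\Big)dx+c\|D^sv\|(A)+\sigma,
\]
where $c=c(N,\beta)$. If $A$ is a box, then $w=v$ on $\partial A$.
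\end{lemma}

\begin{proof}
Choose an open set $U\subset A$ carrying $D^sv$, with $\int_U(1+|\nabla v|)$ as small as we wish. Let $P_i$ be its dyadic Whitney cubes, with sides $l_i$. Touching cubes have comparable sides, and slightly enlarged cubes $P_i^*\subset U$ have bounded overlap \cite[Chapter VI]{St}. By \eqref{poincare} there are $a_i\in\M$ with $\int_{P_i^*}\dd(v,a_i)\le cl_i\|Dv\|(P_i^*)$. For touching cubes, integration over $P_i^*\cap P_j^*$ gives
\[
l_i^{N-1}\dd(a_i,a_j)\le c\|Dv\|(P_i^*\cup P_j^*).
\]

Start from the map equal to $a_i$ on $P_i$. Whenever a face $F$ of $P_i$ lies in a face of another cube $P_j$, modify the map in the pyramid with base $F$ and apex at the center of $P_i$. If $l_i=l_j$, do so in only one of the two cubes. In suitable coordinates the pyramid is $\{x'\in F,\ 0<x_N<p(x')\}$ with $\Lip p\le1$. There we use $\gamma(x_N/p(x'))$, where $\gamma:[0,1]\to\M$ is a shortest path from $a_j$ to $a_i$ with constant speed. The gradient of this map has integral at most $cl_i^{N-1}\dd(a_i,a_j)$.

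The pyramids are disjoint, and the resulting map $w$ is locally Lipschitz in $U$ outside the $(N-2)$-skeleton. Hence $w\in W^{1,1}_{\rm loc}(U;\M)$, and
\[
\int_U|\nabla w|\,dx+\int_U\frac{|w-v|}{\dist(x,\partial U)}\,dx\le c\|Dv\|(U).
\]
Multiply $w-v$ by cut-off functions at distance $1/n$ from $\partial U$, and let $n\to\infty$. Since the second integral is finite, $(w-v)\mathbf 1_U$ belongs to $BV(\R^N;\R^d)$ and its derivative does not charge $\partial U$. Setting $w=v$ outside $U$ gives the required map.
\end{proof}

For a box $R$ and $u\in BV_\dd(R)$, define
\[
\mm_\e(u,R)=\inf\{\F_\e(v,R):\ v\in W^{1,1}(R;\M),\ v=u\text{ on }\partial R\}.
\]
For every $v\in BV_\dd(R)$ we have
\begin{equation}\label{glue}
\mm_\e(u,R)\le\int_Rf\Big(\frac x\e,\nabla v\Big)dx+c\|D^sv\|(R)+c\int_{\partial R}\dd(u,v)\,d\HH.
\end{equation}
To see this, apply Lemma \ref{resolve} to the map equal to $v$ in a concentric box $R'\Subset R$ and to $u$ outside. By slicing normally to the faces, its jump on $\partial R'$ has $\dd$-mass at most $\int_{\partial R}\dd(u,v)+c(\|Du\|+\|Dv\|)(R\setminus R')$. Then let $R'$ increase to $R$. In particular,
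\begin{equation}\label{data}
|\mm_\e(u,R)-\mm_\e(u',R)|\le c\int_{\partial R}\dd(u,u')\,d\HH.
\end{equation}

We now compute $\mm_\e$ for two kinds of model data. The first estimate is uniform in both $s$ and $\xi$.

\begin{lemma}\label{affine}
Let $K$ be a box centered at $0$, and $\sigma>0$. There is $\delta_0>0$, depending on $K$ only through its side lengths, with the following property. Let $(s,\xi)\in\PP$, $t=1+|\xi|$, and let $\Phi$ be a $\delta_0$-chart of radius $r$ at $s$. Let $R=x_0+\rho K$ with $\rho t\le\delta_0r$, and $\ell(x)=\xi(x-x_1)$ with $x_1\in\overline R$. Then
\[
\limsup_{\e\to0}\big|\mm_\e(\Phi\circ\ell,R)-g(s,\xi)|R|\big|\le\sigma t|R|.
\]
\end{lemma}

\begin{proof}
By Proposition \ref{bulk}(i), there is $\eta>0$ with $g^{2\eta}-g^{-2\eta}\le\sigma(1+|\xi|)/2$ on all of $\PP$. Change variables by $x=x_0+\rho y$ in the domain and $z\mapsto(z-s)/(\rho t)$ in the target. The integrands $t^{-1}f^{\eta'}((x_0+\rho y)/\e,t\zeta)$, $|\eta'|\le1/2$, satisfy \eqref{order} and $(H_2)$ with constants independent of $t$. The new slope has norm at most $1$, and the new chart has radius at least $1/\delta_0$. Thus Lemma \ref{transfer} applies with parameters independent of $s,\xi,\rho$.

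For the upper estimate, use part (b) with $(h,h')=(f,f^\eta)$, $A=K$, $A_0$ slightly smaller, and the rescaled $\Phi\circ\ell$ as $u$. For the lower estimate, extend an almost minimizer of $\mm_\e(\Phi\circ\ell,R)$ by $\Phi\circ\ell$ to a slightly larger box. After rescaling it is bounded in $W^{1,1}$, by coercivity and Poincar\'e's inequality. Use part (a) with $(h,h')=(f^{-\eta},f)$ and $A_0=K$. In both cases the errors can be made smaller than $\sigma t|R|/2$, and Proposition \ref{bulk}(ii) gives the conclusion.
\end{proof}

Under $(H_4)$, $f^\infty$ is stationary, continuous and positively $1$-homogeneous in $\xi$, and $\alpha|\xi|\le f^\infty\le\beta|\xi|$. We define $\mm_\e^\infty$ as $\mm_\e$, with $f^\infty$ in place of $f$; it also satisfies \eqref{glue}. The subadditive process used below is of the type introduced in \cite{ACR}; see also \cite{CDSZ}.

\begin{proposition}\label{surface}
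Assume $(H_4)$. There is a continuous function $\vartheta_{\rm hom}$, with $\alpha\,\dd(a,b)\le\vartheta_{\rm hom}(a,b,\nu)\le c\,\dd(a,b)$, such that almost surely
\[
\lim_{\e\to0}\mm^\infty_\e(u^x_{a,b,\nu},x+\rho Q_\nu)=\vartheta_{\rm hom}(a,b,\nu)\rho^{N-1}
\]
for all $a,b,\nu,x,\rho$ and every choice of $Q_\nu$.
\end{proposition}

\begin{proof}
For an orthogonal matrix $O$, set $\nu=Oe_N$ and $Y(x,t)=\mm_1^\infty(u^x_{a,b,\nu},x+tOQ)$. Slicing and \eqref{glue} give $\alpha\dd(a,b)\le t^{1-N}Y\le c\dd(a,b)$. Let $Y'$ correspond to $(a',b',O')$, and suppose that $x'+t'O'Q\Subset x+tOQ$. Extending a competitor for $Y'$ by $u^x_{a,b,\nu}$ and using \eqref{glue}, we get
\begin{equation}\label{shift}
Y(x,t)\le Y'(x',t')+ct^{N-1}\Big(\frac{t-t'+|x-x'|}t+|O-O'|+\dd(a,a')+\dd(b,b')\Big),
\end{equation}
where $c$ stays bounded as long as $\dd(a,b)$ does.

Fix $a,b$, and $O$ such that $kO$ has integer entries for some $k\ge1$. To an integer box $I\subset\R^{N-1}$ with longest side $l$, associate
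\[
\mm_1^\infty\big(u^0_{a,b,\nu},\,kO(I\times(-l/2,l/2))\big).
\]
This process is $\Z^{N-1}$-stationary and bounded by $c|I|$. It is subadditive, since competitors can be extended by the constants $a$ and $b$. By \cite{AK} and \eqref{shift}, $t^{1-N}Y(0,t)$ converges almost surely. For $N=1$ this follows from monotonicity in $t$. We have $Y(\tau_z\omega;0,t)=Y(\omega;z,t)$, so \eqref{shift} shows that the limit is invariant under every $\tau_z$. It is therefore a constant $\vartheta$.

By Egorov's theorem the convergence is uniform on a set $X'$ of positive probability. By the ergodic theorem, almost surely, for every ball $B$ and all small $\e$ there is $z\in\Z^N\cap B/\e$ with $\tau_z\omega\in X'$. Take $B$ small around $x$, and use \eqref{shift} with cubes centered at $z$. This gives $\e^{N-1}Y(x/\e,\rho/\e)\to\vartheta\rho^{N-1}$ for all $x$ and $\rho$, which by homogeneity is the required convergence.

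Rational orthogonal matrices are dense in the orthogonal group. So \eqref{shift} extends the convergence from a countable dense set of triples $(a,b,O)$ to all of them, and shows that the limit is continuous. Finally, let $Oe_N=O'e_N$. Cover almost all of $OQ\cap\nu^\perp$ by disjoint small cubes of orientation $O'$ centered on $\nu^\perp$. Then \eqref{glue} gives $\vartheta(a,b,O)\le\vartheta(a,b,O')$. Hence $\vartheta$ depends on $O$ only through $\nu$.
\end{proof}

When $(H_4)$ holds, we also require $\omega$ to satisfy the conclusion of Proposition \ref{surface}.

\begin{lemma}\label{locBV}
Let $u\in BV_\dd(\Omega)$, and assume $(H_4)$ or $\HH(J_u)=0$. Set $\lambda=\mathcal L^N+\|Du\|$. For every $\kappa>0$ there are finitely many disjoint boxes $R_i\Subset\Omega$, of diameter at most $\kappa$, such that
\[
\lambda\Big(\Omega\setminus\bigcup_iR_i\Big)\le\kappa,\qquad\sum_i\limsup_{\e\to0}|\mm_\e(u,R_i)-\Fh(u,R_i)|\le\kappa.
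\]
\end{lemma}

\begin{proof}
Note that $\Fh(u,\cdot)$ is a measure bounded by $c\lambda$. Fix $s_*\in\M$. Let $\Omega_n$ be the set of points where $\tilde u$, or both $u^+$ and $u^-$, lie in $\mathcal B_n=\{\dd(\cdot,s_*)<n\}$. Choose $n$ with $\lambda(\Omega\setminus\Omega_n)<\kappa/2$, and let $\sigma\in(0,1)$.

We show that $\lambda$-a.e. $x_0\in\Omega_n$ is the center of arbitrarily small boxes $R$, with side ratios at most $1/\sigma$ and $\lambda(\partial R)=0$, such that
\begin{equation}\label{local}
\limsup_{\e\to0}|\mm_\e(u,R)-\Fh(u,R)|\le c_n\sigma\lambda(R).
\end{equation}
Here $c_n$ is independent of $\sigma$ and $x_0$. The lemma then follows from Morse's theorem, with $\sigma$ small.

{\bf Step 1.} We first reduce to the Euclidean distance. Let $\psi=(\dd(\cdot,s_*)-n)^+$. By Lemma \ref{retract}, distinguishing the cases $|z-z'|\le1$ and $|z-z'|>1$,
\[
\dd(z,z')\le c_n|z-z'|+\psi(z)\qquad(z\in\M,\ z'\in\mathcal B_n).
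\]
By slicing, $\psi(u)\in BV_{\rm loc}(\Omega)$ and $|D\psi(u)|\le c\lambda$. The approximate limit of $\psi(u)$ vanishes $\HH$-a.e. on $\Omega_n$, so $|D\psi(u)|(\Omega_n)=0$ \cite[Proposition 3.92]{AFP}. Hence, for $\lambda$-a.e. $x_0\in\Omega_n$ and $R=x_0+\rho K$, we have $|D\psi(u)|(R)=o(\lambda(R))$ as $\rho\to0$. Moreover $\psi(u)=0$ on at least half of $R$. The Poincar\'e and trace inequalities give $\int_{\partial R}\psi(u)=o(\lambda(R))$. By \eqref{data}, for $\mathcal B_n$-valued $u'$,
\begin{equation}\label{data2}
|\mm_\e(u,R)-\mm_\e(u',R)|\le c_n\int_{\partial R}|u-u'|\,d\HH+o(\lambda(R)).
\end{equation}

{\bf Step 2.} For $\mathcal L^N$-a.e. $x_0$, set $s=u(x_0)$, $\ell(x)=\nabla u(x_0)(x-x_0)$ and $R=x_0+\rho Q$. Then $\int_{\partial R}|u-s-\ell|=o(\rho^N)$. Take a $\delta$-chart $\Phi$ at $s$ with $\delta\le\min\{\delta_0,\sigma\}$. Lemma \ref{affine} and \eqref{data2}, with $u'=\Phi\circ\ell$, give \eqref{local}.

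For $\HH$-a.e. $x_0\in J_u$, set $(a,b,\nu)=(u^+,u^-,\nu_u)(x_0)$, $u'=u^{x_0}_{a,b,\nu}$ and $R=x_0+\rho Q_\nu$. Then $\rho^{1-N}\lambda(R)\to\dd(a,b)$. The blow-ups of $u$ converge strictly in $BV(Q_\nu;\R^d)$, so their traces converge and $\int_{\partial R}|u-u'|=o(\rho^{N-1})$. By $(H_4)$, $|f-f^\infty|\le\sigma|\xi|+c_\sigma$, whence
\[
|\mm_\e(u',R)-\mm_\e^\infty(u',R)|\le c\sigma\dd(a,b)\rho^{N-1}+c'_\sigma\rho^N.
\]
Proposition \ref{surface} and \eqref{data2} give \eqref{local}.

{\bf Step 3.} It remains to treat the Cantor part. Let $K_\nu$ be a box centered at $0$, with side $\sigma$ in the direction $\nu$ and all other sides equal to $1$. Let $\delta_0\le\sigma^2$ be given by Lemma \ref{affine} for this shape.

For $|D^cu|$-a.e. $x$, the matrix $\Xi_u(x)$ has rank one \cite{Al} and belongs to $[L_{\tilde u(x)}]^N$. By rank one convexity, $g(\tilde u(x),t\Xi_u(x))/t$ tends to $\gamma(x):=\Tf^\infty(\tilde u(x),\Xi_u(x))$. These points can thus be covered by countably many sets $G$ with the following property. There are $r,t_0>0$ such that, for all $x,x'\in G$ and $t\ge t_0$, there is a $\delta_0$-chart of radius $r$ at $\tilde u(x)$, and
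\begin{equation}\label{good}
|\Xi_u(x)-\Xi_u(x')|\le\sigma^2,\qquad|g(\tilde u(x),t\Xi_u(x))/t-\gamma(x')|\le\sigma.
\end{equation}
The sets $G$ need not be measurable. Let $G^*$ be a Borel hull of $G$ for $|D^cu|$. We may assume that $x_0\in G$ is a point of density one of $G^*$ for $|D^cu|$, and a Lebesgue point of $\Xi_u$ and $\gamma$. We may also assume that the derivative of $|D^cu|$ with respect to $\lambda$ equals $1$ at $x_0$. Write $\Xi_u(x_0)=a\otimes\nu$ with unit vectors, and $K=K_\nu$.

We select radii along which the blow-ups converge strictly (compare \cite[Lemma 5.1]{La}). Let $t(\rho)=|Du|(x_0+\rho K)/|\rho K|$. By \cite[Proposition 3.92]{AFP}, we may assume $t(\rho)\to\infty$ and $\rho t(\rho)\to0$. Choose $\rho_j\le1/j$ with
\[
t_j:=t(\rho_j)\le(1+1/j)\inf_{\rho\le1/j}t(\rho).
\]
Since $t(\cdot)$ is left continuous, we can arrange that $R_j=x_0+\rho_jK$ satisfies $\lambda(\partial R_j)=0$. Let $\bar u_j$ be the mean of $u$ on $R_j$, and
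\[
u_j(y)=\frac{u(x_0+\rho_jy)-\bar u_j}{\rho_jt_j},\qquad y\in K.
\]
Then $|Du_j|(K)=|K|=\sigma$, and $\liminf_j|Du_j|(\theta K)\ge\theta^N\sigma$ for $\theta<1$. Along a subsequence, $u_j\to w$ in $L^1$, with $Dw=a\otimes\nu\,|Dw|$ and $|Dw|(K)=\sigma$. In particular the traces converge in $L^1(\partial K)$.

The map $w$ depends only on $y\cdot\nu$. It runs monotonically along a closed segment $S$ of length $\sigma$ parallel to $a$. Let $w_0$ be the affine map with gradient $a\otimes\nu$ that agrees with $w$ on the two large faces of $K$. Then $w_0(\overline K)=S$ and $\int_{\partial K}|w-w_0|\le2N\sigma^2$.

{\bf Step 4.} The distance from $\bar u_j$ to $\tilde u(x_0)$ may be much larger than $\rho_jt_j$, so we need another center for the chart. Let $S'$ be the $\sigma^2$-neighborhood of $S$, and let $T\in C_c^1(S';\R^d)$ be the identity on $S$. Then $T(u_j)\to w$ in $L^1$. The masses of the absolutely continuous and jump parts of $Du_j$ tend to zero. Lower semicontinuity and the chain rule therefore give
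\[
\sigma\le\liminf_j|DT(u_j)|(K)\le c\Lip(T)\liminf_j|D^cu_j|(\{\tilde u_j\in S'\}).
\]
For large $j$, the Borel set $x_0+\rho_j\{\tilde u_j\in S'\}$ thus meets $G^*$ in a set of positive measure, and so it meets $G$. We obtain $x_j\in G$ and $y_j\in\overline K$ such that $s_j=\tilde u(x_j)$ satisfies
\[
\Big|\frac{s_j-\bar u_j}{\rho_jt_j}-w_0(y_j)\Big|\le\sigma^2.
\]

Let $\Phi_j$ be a $\delta_0$-chart of radius $r$ at $s_j$, and $\ell_j(x)=t_j\Xi_u(x_j)(x-x_0-\rho_jy_j)$. For large $j$ the map $\Phi_j\circ\ell_j$ is $\mathcal B_n$-valued on $R_j$. After the rescaling that defines $u_j$, it differs from $w_0$ by at most $c\sigma^2$. Hence
\[
\int_{\partial R_j}|u-\Phi_j\circ\ell_j|\,d\HH\le c\sigma^2\rho_j^Nt_j=c\sigma|Du|(R_j).
\]
By Lemma \ref{affine} and \eqref{good},
\[
\limsup_{\e\to0}\big|\mm_\e(\Phi_j\circ\ell_j,R_j)-\gamma(x_0)|Du|(R_j)\big|\le2\sigma\lambda(R_j).
\]
Since $\Fh(u,R_j)=\gamma(x_0)|Du|(R_j)+o(\lambda(R_j))$, estimate \eqref{local} follows from \eqref{data2}.
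\end{proof}

\section{The upper bound}

\begin{lemma}\label{upper}
Let $u$ be as in Lemma \ref{locS} or as in Lemma \ref{locBV}. There are $u_\e\to u$ in $L^1$ with $\limsup_{\e\to0}\F_\e(u_\e)\le\Fh(u)$. In the first case, $\|u_\e-u\|_{L^\infty}\to0$.
\end{lemma}

\begin{proof}
In the first case, choose finitely many disjoint cubes given by Lemma \ref{locS}, such that the integral of $1+\Psi(|\nabla u|)$ over the rest of $\Omega$ is at most $\sigma$. Use $v_\e$ in each cube and $u$ elsewhere. These maps are uniformly within $\sigma$ of $u$. The upper limit of their energies is at most $\Fh(u)+(4|\Omega|+\beta)\sigma$.

In the second case, take the boxes of Lemma \ref{locBV}. Let $v_\e$ be an almost minimizer of $\mm_\e(u,R_i)$ in each $R_i$, and let $v_\e=u$ elsewhere. The traces match, so $\|D^sv_\e\|(\Omega)\le\kappa$. By Poincar\'e's inequality and coercivity,
\[
\|v_\e-u\|_{L^1}\le c\kappa\sum_i(|Dv_\e|+|Du|)(R_i)\le c\kappa\lambda(\Omega).
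\]
Lemma \ref{resolve} gives $w_\e\in W^{1,1}(\Omega;\M)$ with $\|w_\e-v_\e\|_{L^1}\le\kappa$ and $\limsup_\e\F_\e(w_\e)\le\Fh(u)+c\kappa$.

In both cases we conclude by a diagonal argument.
\end{proof}

\section{The lower bound}

\begin{lemma}\label{lower}
Let $\e_k\to0$ and $u_k\to u$ in $L^1$, with $\sup_k\F_{\e_k}(u_k)<\infty$.
\begin{itemize}
\item[(a)] If $\Psi$ is superlinear, then $u\in W^{1,\Psi}(\Omega;\M)$. If $\Psi(t)=t$ and $\M$ is connected, then $u\in BV_\dd(\Omega)$.
\item[(b)] If $u$ is as in Lemma \ref{locS} or as in Lemma \ref{locBV}, then $\liminf_k\F_{\e_k}(u_k)\ge\Fh(u)$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that the energies converge and that $u_k\to u$ a.e. Since $\M$ is closed, $u\in\M$ a.e.

{\bf Step 1.} If $\Psi$ is superlinear, the gradients are equi-integrable, and convexity of $\Psi$ gives $u\in W^{1,\Psi}(\Omega;\M)$. For $u$ as in Lemma \ref{locS}, we obtain (b) by summing part (a) of that lemma over disjoint cubes which cover almost all of $\Omega$, and letting $\sigma\to0$.

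{\bf Step 2.} Let $\Psi(t)=t$ and let $\M$ be connected. Then $u\in BV(\Omega;\M)$, and we may assume that $|\nabla u_k|\,dx$ converges weakly$^*$ to a finite measure $\mu$. For $s\in\M$, the functions $\dd(u_k,s)$ have gradients bounded by $|\nabla u_k|$ and converge a.e. By Poincar\'e's inequality and compactness, they converge in $L^1_{\rm loc}$. Hence $\dd(u_k,u)\to0$ in $L^1_{\rm loc}$, and $|D\dd(u,s)|\le\mu$. Restrict the last inequality to $J_u$ and take the supremum over a countable dense set of $s$. This gives $\int_{J_u}\dd(u^+,u^-)\,d\HH\le\mu(\Omega)$, and completes the proof of (a).

Now let $R'\Subset R\Subset\Omega$ be concentric homothetic boxes. By averaging, there are boxes $R^k$ between $R'$ and $R$ with $\int_{\partial R^k}\dd(u_k,u)\to0$. Apply \eqref{glue} to the map equal to $u_k$ in $R^k$ and to $u$ outside. This gives
\[
\mm_{\e_k}(u,R)\le\F_{\e_k}(u_k,R)+c\lambda(R\setminus R')+o(1).
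\]
Letting $R'$ increase to $R$, we get $\liminf_k\mm_{\e_k}(u,R)\le\liminf_k\F_{\e_k}(u_k,R)$. Summing over the boxes of Lemma \ref{locBV} yields $\liminf_k\F_{\e_k}(u_k)\ge\Fh(u)-c\kappa$, and $\kappa$ is arbitrary.
\end{proof}

\subsection*{Proof of Theorems \ref{thmS} and \ref{thmBV} completed}
The limits defining the densities exist by Propositions \ref{bulk} and \ref{surface}. The exceptional sets in those propositions are the only ones we have used, and they do not depend on $u$. The $\Gamma$-convergence follows from Lemmas \ref{upper} and \ref{lower}. Note that $\Fh=+\infty$ on $BV(\Omega;\M)\setminus BV_\dd(\Omega)$, because $\vartheta_{\rm hom}\ge\alpha\dd$. \qed

\section{Counterexamples}

We now prove Theorem \ref{thmC}. Recall that $\Gamma$-limits are lower semicontinuous.

\subsection{Regularity of the target}

The sufficiency of $C^1$ regularity is contained in Theorem \ref{thmS}. For the converse, fix $v\in\R^d$ and let
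\[
f(\xi)=1+\min_\pm|\xi\pm v\otimes e_1|^p.
\]
A simple laminate gives $\Tf(s,0)=1+\dist(v,T_s)^p$. Lower semicontinuity of $\Fh$ along constant maps shows that $s\mapsto\dist(v,T_s)$ is lower semicontinuous for every $v$. Therefore, if $s_k\to s$, every limit of the spaces $T_{s_k}$ is contained in $T_s$. The dimensions agree, so $s\mapsto T_s$ is continuous and $\M$ is $C^1$.

For the second assertion, take $0\ne\phi\in C_c^\infty(0,1)$ and $r_k=2^{-k^2}$. Let $\M$ be the graph of
\[
\psi(t)=\sum_{k\ge2}r_k\,\phi\Big(\frac{t-2^{-k}}{r_k}\Big).
\]
This function is Lipschitz and smooth away from $0$, and $\psi'(0)=0$. Let $\Omega=(0,1)$ and
\[
H(y)=\big(\sin^2\pi y,\ \phi(\sin^2\pi y)\big),\qquad f(y,\xi)=1+|\xi-H'(y)|^2.
\]
For $\e=r_k$, the $\M$-valued maps $(2^{-k},0)+r_kH(x/r_k)$ tend to $0$ and have the least possible energy, which is $1$.

Suppose that the $\Gamma$-limit exists. Then there are $u_k$ with $\F_{\e_k}(u_k)\to1$, where $\e_k=\sqrt{r_kr_{k+1}}$. Restrict $u_k$ to a period of least energy and rescale. We get $v_k:[0,1]\to\M/\e_k$ with $v_k-v_k(0)\to H$ uniformly. Hence there are $a_k\in\R$ such that
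\[
\e_k^{-1}\big(\psi(a_k+\e_kt)-\psi(a_k)\big)\to\phi(t)\qquad\text{for }t\in[0,1].
\]
On the left, the terms of $\psi$ with index at most $k$ contribute a function with second derivative $O(\e_k/r_k)$. The other terms contribute $O(r_{k+1}/\e_k)$. Both quantities tend to zero. So $\phi$ is affine, a contradiction. This proves (i).

\subsection{Continuity at infinity}

Let $\Omega=(0,1)$, $\M=\Sp^1\times\Sp^1\subset\R^4$ and
\[
f(\xi)=|\xi|\big(2-\min\{1,|\xi_1|\}\big).
\]
Here $\Tf(s,\cdot)$ is the convex envelope of the restriction of $f$ to $T_s$. Consider
\[
u_\theta(x)=(\cos\theta,\sin\theta,\cos x,\sin x).
\]
Along $u_0$ every tangent vector has $\xi_1=0$, so $\Fh(u_0)=2$. Along $u_\theta$, $0<\theta<\pi$, the vectors with $\xi_1\ne0$ are dense in the tangent plane. For these, $|\xi|\le\Tf(s,\xi)\le f(t\xi)/t=|\xi|$ when $t$ is large. Thus $\Fh(u_\theta)=1$, and $\Fh$ is not lower semicontinuous along $u_\theta\to u_0$. This proves (ii).

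\subsection{The recession function}

We construct an integrand for which the cheapest transition between two poles of $\Sp^2$ is rigid, and is available only for certain values of $\e$. A quasiconvex function without a recession limit was found by M\"uller \cite{M2}. Here the curvature of the target is what makes such oscillations at infinity visible in the $\Gamma$-limit.

Set
\[
V(y)=(\cos2\pi y_1,\ \sin2\pi y_1\cos2\pi y_2,\ \sin2\pi y_1\sin2\pi y_2),
\]
let $t_k=2^{k^2}$ and $\Sigma=\{0\}\cup\{t_k:k\ge1\}$, and define
\[
f(y,\xi)=|\xi e_1|+\min_{t\in\Sigma}|\xi-t\nabla V(y)|.
\]
This function is continuous, periodic, and $2$-Lipschitz in $\xi$. Since $|\partial_2V|\le|\partial_1V|=2\pi$, we have $|\xi|/3\le f(y,\xi)\le2|\xi|$.

Let $\Omega=(-1,1)\times(0,1)$. Let $u=(1,0,0)$ for $x_1<0$ and $u=(-1,0,0)$ for $x_1>0$. By slicing, sphere valued maps $u_k\to u$ satisfy $\liminf_k\int_\Omega|\partial_1u_k|\ge\pi$. For $\e=1/t_k$, the map equal to $V(x/\e)$ on $\{0<x_1<\e/2\}$ and to $u$ elsewhere has energy exactly $\pi$. So the $\Gamma$-limit at $u$, if it exists, equals $\pi$.

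Let $\e_k=(t_kt_{k+1})^{-1/2}$, and suppose that $u_k\to u$ with $\F_{\e_k}(u_k)\to\pi$. We derive a contradiction, passing to subsequences when needed.

{\bf Step 1.} We can write $\nabla u_k=g_k\nabla V(x/\e_k)+r_k$, where $g_k$ takes values in $\Sigma$ and $\int_\Omega|r_k|\le\delta_k$ for some positive $\delta_k\to0$. Let $B=(-2,2)^2$ and $B'=[-1,1]^2$. Consider the $z\in\Z^2$ with $\e_k(z+B)\subset\Omega$. The sum over these $z$ of $\int_{\e_k(z+B)}(|\nabla u_k|+|r_k|/\delta_k)$ is bounded. By slicing, the sum of $\int_{\e_k(z+B')}|\nabla u_k|$ is bounded away from zero. Hence, for a suitable $z_k$, the map $v_k(y)=u_k(\e_k(z_k+y))$ satisfies
\[
m_k:=\int_{B'}|\nabla v_k|>0,\qquad\int_B|\nabla v_k|\le cm_k,\qquad\int_B|\nabla v_k-\gamma_k\nabla V|\le c\delta_km_k,
\]
where $\gamma_k$ takes values in $\e_k\Sigma$.

Let $\bar v_k$ be the mean of $v_k$ on $B$. Then $w_k=(v_k-\bar v_k)/m_k$ converges in $L^1(B)$ to some $w$, and $\gamma_k/m_k$ converges weakly$^*$ to a measure $\mu\ge0$. Moreover $Dw=\nabla V\,\mu$ and $\mu(B')>0$.

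{\bf Step 2.} Since $Dw$ is curl free, $(\partial_2\mu)\,\partial_1V=(\partial_1\mu)\,\partial_2V$. The vector $\partial_2V$ is $\sin2\pi y_1$ times a smooth nonvanishing vector orthogonal to $\partial_1V$. Therefore $\partial_2\mu=0$ and $\sin(2\pi y_1)\,\partial_1\mu=0$. The zeros of the sine are simple, so $\mu$ is a function, constant on each strip $(i/2,(i+1)/2)\times(-2,2)$. On at least one such strip $P$ we thus have $w=\theta V+b$, with $\theta>0$ and $b\in\R^3$. Note that $V(P)$ is the sphere minus two points.

Since $|w_k|\le2/m_k$, the sequence $m_k$ is bounded. If $m_k\to0$, then $w_k$ takes values in spheres whose radii tend to infinity. In that case $w$ takes values in a plane, which is impossible. So $m_k$ has a positive limit, and on $P$ the maps $v_k$ converge to $\theta'V+b'$ with $\theta'>0$. This limit is $\Sp^2$-valued, which forces $\theta'=1$ and $b'=0$. Thus $v_k\to V$ and $\nabla v_k-\gamma_k\nabla V\to0$ in $L^1(P)$.

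{\bf Step 3.} Choose a small closed disc in $P$ near which $W=(V_2,V_3)$ is a diffeomorphism. On its image set
\[
q_k=(v_{k,2},v_{k,3})\circ W^{-1}-\id.
\]
Then $q_k\to0$ and $\nabla q_k-(\gamma_k\circ W^{-1}-1)\,\mathrm{Id}\to0$ in $L^1$. In complex notation, $\bar\partial(\chi q_k)\to0$ in $L^1$ for every cut-off function $\chi$. The Beurling transform maps $\bar\partial(\chi q_k)$ to $\partial(\chi q_k)$ and is of weak type $(1,1)$ \cite[Chapter II]{St}. Hence $\partial(\chi q_k)\to0$ in measure, and so $\gamma_k\to1$ in measure on a smaller disc. But $\e_k\Sigma$ does not meet $(1/2,2)$ for large $k$. This contradiction proves (iii). \qed

\end{document}
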